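\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Csm}{C_{\mathrm{sm}}}

\title[Sharp $A_1$ inequalities for martingale maximal functions]{Sharp $A_1$ Fefferman--Stein inequalities\\ for martingale maximal functions\\ in uniformly smooth spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a martingale $f$ in a $(p,\Csm)$-smooth Banach space and a weight $w$, we prove that $\E(f^*w)\le\frac{11}{4}\Csm\E(S_pf\cdot w^*)$.
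This confirms Zorin-Kranich's conjecture that the numerical constant can be taken independent of $p$.
For $p=2$, the optimal numerical constant is the best constant in the scalar unweighted Davis inequality.
In every Banach space, the weighted and the unweighted inequality have the same best constant.
We also show that $\Csm$ only needs to multiply the weight $w$, and not its maximal function $w^*$.
\end{abstract}
\maketitle

\section{Introduction}
Fix $p\in(1,2]$ with H\"older conjugate $p'$.
We say that a Banach space $(X,\abs{\cdot})$ is \emph{$(p,\Csm)$-smooth} if
\begin{equation}\label{eq:smooth}
\tfrac12\bigl(\abs{x+y}^p+\abs{x-y}^p\bigr)\le\abs{x}^p+\Csm^p\abs{y}^p,\qquad x,y\in X.
\end{equation}
Hilbert spaces are $(2,1)$-smooth, and $L^p$ spaces, including $\R$, are $(p,1)$-smooth.

On a filtered probability space $(\Omega,(\calF_n)_{n\in\N})$, we abbreviate $\E_n=\E(\cdot|\calF_n)$.
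For an $X$-valued process $f$ and a \emph{weight} (a nonnegative random variable) $w$, we put $df_0=f_0$, $df_n=f_n-f_{n-1}$, $w_n=\E_nw$, and
\[
S_pf=\Bigl(\sum_{n\ge0}\abs{df_n}^p\Bigr)^{1/p},\qquad f^*=\sup_n\abs{f_n},\qquad w^*=\sup_nw_n.
\]
Let $K_p(X)\in[0,\infty]$ be the least $K$ such that
\begin{equation}\label{eq:Davis}
\E f^*\le K\,\E S_pf
\end{equation}
for all $X$-valued martingales on all filtered probability spaces.
Thus $\kappa:=K_2(\R)$ is the best constant in Davis's classical maximal inequality.

\begin{theorem}\label{thm:main}
Let $f$ be a martingale with values in a $(p,\Csm)$-smooth Banach space, $w$ a weight, and $N\in\N$. Then
\begin{align}
\E(f^*w)&\le\tfrac{11}{4}\Csm\,\E(S_pf\cdot w^*),\label{eq:main}\\
\E(f^*w)&\le\bigl(\tfrac{11}{4}\Csm+\sqrt2\bigr)\E(S_pf\cdot w)+\sqrt2\,\E(S_2f\cdot w^*),\label{eq:main-split}\\
\E(\abs{f_N}w)&\le2\Csm\,\E(S_pf\cdot w^*).\label{eq:nonmax}
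\end{align}
For $p=2$, the number $11/4$ can be replaced by $\kappa$, and this is optimal in \eqref{eq:main}.
The number $2$ in \eqref{eq:nonmax} is optimal for every $p$.
\end{theorem}

The closest earlier results are these.
\begin{enumerate}
\item Zorin-Kranich \cite{ZK} proved \eqref{eq:main} with $84p'$ in place of $11/4$, and conjectured that a constant independent of $p$ suffices. The same article gives \eqref{eq:nonmax} with $18$ in place of $2$.
\item For $X=\R$ and $p=2$, Os\k{e}kowski \cite{Ose17} proved \eqref{eq:main} with the constant $16(\sqrt2+1)$.
\item For $w=1$, the scalar inequality is due to Davis \cite{Dav}, and Garsia \cite[II.2.8]{Gar} obtained it with the constant $\sqrt{10}$. For Banach spaces, see \cite[Theorem 10.60]{Pis}. The unweighted Hilbert space case of \eqref{eq:nonmax}, with its sharpness, is in \cite{Ose05}.
\item In $2$-smooth spaces, Rakhlin and Sridharan \cite{RS} bounded $\abs{f_N}$ pathwise by a term that carries the smoothness constant plus a real martingale that does not. This is an unweighted precedent for the separation in \eqref{eq:main-split}.
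\end{enumerate}

The maximal estimates come from two independent statements.
The first one deals with the weight and makes no smoothness assumption.

\begin{theorem}\label{thm:weights}
Let $X$ be any Banach space with $K=K_p(X)<\infty$. For every $X$-valued martingale $f$ and every weight $w$,
\begin{equation}\label{eq:transfer}
\E(f^*w)\le K\,\E(S_pf\cdot w^*).
\end{equation}
Moreover, if $\lambda,\mu>1$ and $\lambda^{-2}+\mu^{-2}=1$, then
\begin{equation}\label{eq:split}
\E(f^*w)\le(K+\mu)\E(S_pf\cdot w)+\lambda\,\E(S_2f\cdot w^*).
\end{equation}
If $X\ne\{0\}$, then \eqref{eq:split} fails for $\lambda<1$, however large the first coefficient is made.
\end{theorem}

Taking $w=1$ shows that \eqref{eq:transfer} is sharp for every $X$ and $p$.
For $A_1$ weights, that is, if $w^*\le[w]_{A_1}w$, the estimate \eqref{eq:main-split} gives a one-weight inequality with a constant of order $\Csm+[w]_{A_1}$, whereas \eqref{eq:main} gives $\Csm[w]_{A_1}$.

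The second statement estimates $K_p(X)$.
The \emph{martingale type constant} $T_p(X)$ is the least $T$ such that $\E\abs{f_N}^p\le T^p\E(S_pf)^p$ for all $N$ and all $X$-valued martingales. Let
\[
c(p):=\min_{0<\theta\le1}\Bigl(\theta+2^{1/p}\bigl(2\theta^{-p}-1\bigr)^{1/p'}\Bigr).
\]
Choosing $\theta=1$, $\theta^p=2/3$, and $\theta=p-1$ shows that
\[
c(p)\le\min\bigl(1+2^{1/p},\ 2+(2/3)^{1/p},\ p-1+2(p-1)^{1-p}\bigr).
\]
The first entry is less than $11/4$ for $p\ge5/4$, and the second for $p\le5/4$. The third tends to $2$ as $p\to1$.

\begin{theorem}\label{thm:K}
Let $X\ne\{0\}$ be a Banach space. Suppose that $X$ is $(p,C)$-smooth or that $C=T_p(X)<\infty$. Then
\[
\bigl(1+2^{p'}\bigr)^{1/p'}\le K_p(X)\le c(p)\,C.
\]
If $p=2$, then also $K_2(X)\le\kappa C$.
\end{theorem}

Theorems~\ref{thm:weights} and~\ref{thm:K} imply \eqref{eq:main} and \eqref{eq:main-split}, together with their versions for $p=2$.
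The case $X=\R$, $w=1$ shows that $\kappa$ is optimal.
We also see that $K_2(H)=\kappa$ for every nonzero Hilbert space $H$, that $\sqrt5\le\kappa\le1+\sqrt2$, and that the optimal numerical constant in \eqref{eq:main} tends to $2$ as $p\to1$.

We do not compute $\kappa$.
For fixed $p\in(1,2)$, we only locate the optimal numerical constant in \eqref{eq:main} between $(1+2^{p'})^{1/p'}$ and $c(p)$, and we do not know whether it is always at most $\kappa$.

The separation in \eqref{eq:split} has a counterpart for higher moments.

\begin{corollary}\label{cor:Lr}
Let $K=K_p(X)<\infty$. Then $T_p(X)\le pK$, and every $X$-valued martingale satisfies
\begin{equation}\label{eq:Lr}
\norm{f^*}_{L^r}\le K\norm{S_pf}_{L^r}+(r-1)\norm{S_2f}_{L^r},\qquad2\le r<\infty.
\end{equation}
\end{corollary}

In particular, $K_p(X)$ and $T_p(X)$ are comparable with absolute constants.
In a $(p,\Csm)$-smooth space, the constant $84p'\Csm r$ obtained in \cite{ZK} for $\norm{f^*}_{L^r}\lesssim\norm{S_pf}_{L^r}$ becomes $\frac{11}{4}\Csm+r-1$ for $r\ge2$.
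For $p=2$, this constant cannot be less than $r-1$ \cite[Theorem 3.3]{Bur}.

\subsection{Non-martingale version}\label{sec:nonmart}
The following processes were introduced in \cite{NV} and also considered in \cite{ZK}.
Let $g$ be a martingale in a $(p,\Csm)$-smooth space, and let $f,\tilde f$ be adapted processes with $\tilde f_{-1}=0$ and
\begin{equation}\label{eq:contract}
f_n=\tilde f_{n-1}+dg_n,\qquad\abs{\tilde f_n}\le\abs{f_n},\qquad n\ge0.
\end{equation}
We will see that \eqref{eq:transfer}, \eqref{eq:split}, and \eqref{eq:Lr} remain true with $K=c(p)\Csm$ and with $g$ in place of $f$ on the right-hand sides.

\subsection{Outline of the article}
Section~\ref{sec:facts} collects the required geometry.
In Section~\ref{sec:mart}, we prove \eqref{eq:nonmax} and a related bound for the covariation with a weight.
The upper bounds in Theorem~\ref{thm:K} are proved in Section~\ref{sec:max} by a Bellman function and in Section~\ref{sec:line} by a reduction to real martingales.
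The inequalities in Theorem~\ref{thm:weights} are proved in Section~\ref{sec:weights}.
Section~\ref{sec:opt} contains the examples for the lower bounds, and Appendix~\ref{sec:extra} contains the proof of Corollary~\ref{cor:Lr}.

We regard all Banach spaces as real.
By monotone convergence, it suffices to prove the upper bounds for bounded weights and times $n\le N$.
Running maxima are denoted by $f_n^*$ and $w_n^*$, with $f_{-1}=0$ and $f_{-1}^*=w_{-1}^*=0$.

A process is \emph{simple} if it has finite length and is adapted to a filtration of finite $\sigma$-algebras.
An adapted integrable process $(f_n)_{n\le N}$ can be approximated in $L^1$ by simple processes $\E(f_n|\calG_n)$, where the $\calG_n\subseteq\calF_n$ are finite and increasing.
This operation preserves martingales and does not increase $\E\abs{\E_{n-1}df_n}$.

\section{General facts about uniformly smooth spaces}\label{sec:facts}
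In order to treat both hypotheses of Theorem~\ref{thm:K} at once, we consider two equivalent norms on $X$ such that
\begin{equation}\label{eq:two}
\tfrac12\bigl(\abs{x+y}^p+\abs{x-y}^p\bigr)\le\abs{x}^p+\norm{y}^p,\qquad x,y\in X.
\end{equation}
Note that this forces $\abs{y}\le\norm{y}$.
The dual norms on $X'$ are denoted by the same symbols.
In a $(p,\Csm)$-smooth space, we take $\norm{\cdot}=\Csm\abs{\cdot}$.

The three lemmas below are standard. The first is Pisier's renorming argument \cite[Chapter 10]{Pis}, and the second is the duality in \cite{BCL}. We include the proofs because the constants matter.

\begin{lemma}\label{lem:renorm}
If $(X,\abs{\cdot}_0)$ has martingale type constant $T<\infty$, then \eqref{eq:two} holds with $\norm{\cdot}=T\abs{\cdot}_0$ and a norm that satisfies $\abs{\cdot}_0\le\abs{\cdot}\le T\abs{\cdot}_0$.
\end{lemma}
\begin{proof}
Define
\[
\abs{x}^p:=\sup_h\E\Bigl(\abs{x+h_N}_0^p-T^p\sum_{n=1}^N\abs{dh_n}_0^p\Bigr),
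\]
where $h$ runs over simple martingales of any length $N$ with $h_0=0$.
The choice $h=0$ and the definition of $T$ give the two bounds for $\abs{x}$.
The supremum is even, convex, and $p$-homogeneous in $x$, so its $p$-th root is a norm.
To obtain \eqref{eq:two}, let $dh_1=\pm y$ with equal probabilities, and continue with almost optimal martingales for $x\pm y$.
\end{proof}

\begin{lemma}\label{lem:dual}
If \eqref{eq:two} holds, then, for all $\varphi,\psi\in X'$,
\[
\abs{\varphi+\psi}^{p'}+\norm{\varphi-\psi}^{p'}\le2^{p'-1}\bigl(\abs{\varphi}^{p'}+\abs{\psi}^{p'}\bigr).
\]
\end{lemma}
\begin{proof}
If $\abs{x}^p+\norm{y}^p\le1$, then H\"older's inequality and \eqref{eq:two} give
\[
(\varphi+\psi)(x)+(\varphi-\psi)(y)=\varphi(x+y)+\psi(x-y)\le2^{1/p}\bigl(\abs{\varphi}^{p'}+\abs{\psi}^{p'}\bigr)^{1/p'}.
\]
Take the supremum over $x,y$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Assume \eqref{eq:two} with $p=2$. If $J\in X'$ satisfies $\abs{J}\le1$ and $J(x)=\abs{x}$, then
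\[
\abs{x+d}^2\le\abs{x}^2+2\abs{x}J(d)+\norm{d}^2,\qquad d\in X.
\]
\end{lemma}
\begin{proof}
Let $D(d):=\abs{x+d}^2-\abs{x}^2-2\abs{x}J(d)$, which is nonnegative.
By \eqref{eq:two}, we have $D(d)\le D(d)+D(-d)\le2\norm{d}^2$.
So there is a least $\beta\in[0,2]$ with $D\le\beta\norm{\cdot}^2$.
Applying \eqref{eq:two} to $x+d/2$ and $d/2$, we get
\[
D(d)\le2D(d/2)+\tfrac12\norm{d}^2\le\tfrac{\beta+1}{2}\norm{d}^2.
\]
Hence $\beta\le1$.
\end{proof}

\section{Bellman function for the martingale}\label{sec:mart}
Here the Bellman function depends on a dual martingale rather than on $f$.
It is used through the following observation.

\begin{lemma}\label{lem:holder}
Let $a_n,\delta_n,\ell_n,H_n$ be nonnegative adapted processes, with $a_n$ integrable and $H_n$ bounded. Suppose that
\begin{equation}\label{eq:H}
\ell_n^{p'}+\delta_n^{p'}\le H_n^{p'},\qquad\E_{n-1}\ell_n\ge H_{n-1},\qquad1\le n\le N.
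\end{equation}
Then, with $s_n=(a_0^p+\dots+a_n^p)^{1/p}$,
\[
\E(a_0H_0)+\sum_{n=1}^N\E(a_n\delta_n)\le\E(s_NH_N).
\]
\end{lemma}
\begin{proof}
By H\"older's inequality, $s_{n-1}\ell_n+a_n\delta_n\le s_nH_n$.
Therefore $\E(a_n\delta_n)\le\E(s_nH_n)-\E(s_{n-1}H_{n-1})$, and the sum telescopes.
\end{proof}

\begin{proof}[Proof of \eqref{eq:nonmax}]
Let $J$ be an $\calF_N$-measurable function with finitely many values in the unit ball of $(X',\abs{\cdot})$, and let $\varphi_n:=\E_n(w_NJ)$. Then $\abs{\varphi_n}\le w_n^*$. Put $a_n=\norm{df_n}$, $\delta_n=\norm{d\varphi_n}$, and
\begin{align*}
H_n^{p'}&:=2^{p'-1}\bigl((w_n^*)^{p'}+\abs{\varphi_n}^{p'}\bigr),\\
\ell_n^{p'}&:=2^{p'-1}\bigl((w_{n-1}^*)^{p'}-\abs{\varphi_{n-1}}^{p'}\bigr)+\abs{\varphi_{n-1}+\varphi_n}^{p'}.
\end{align*}
The first condition in \eqref{eq:H} follows from Lemma~\ref{lem:dual} and $w_{n-1}^*\le w_n^*$.
Next, $\ell_n$ is the norm of a vector in $\R\oplus_{p'}X'$ whose first coordinate is $\calF_{n-1}$-measurable and whose second coordinate has conditional expectation $2\varphi_{n-1}$.
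By Jensen's inequality,
\[
(\E_{n-1}\ell_n)^{p'}\ge2^{p'-1}\bigl((w_{n-1}^*)^{p'}-\abs{\varphi_{n-1}}^{p'}\bigr)+2^{p'}\abs{\varphi_{n-1}}^{p'}=H_{n-1}^{p'}.
\]
Since $\varphi_0(f_0)\le a_0H_0$ and $H_N\le2w^*$, Lemma~\ref{lem:holder} gives
\[
\E\bigl(w_NJ(f_N)\bigr)=\sum_{n=0}^N\E\,d\varphi_n(df_n)\le2\Csm\E(S_pf\cdot w^*).
\]
The supremum of the left-hand side over $J$ is $\E(\abs{f_N}w)$.
\end{proof}

The same lemma yields a variant of Fefferman's inequality that will be needed for \eqref{eq:split}.

\begin{proposition}\label{prop:cov}
Let $(g_n)_{n\le N}$ be an adapted integrable process in any Banach space and $w$ a bounded weight. If $\lambda,\mu>1$ and $\lambda^{-2}+\mu^{-2}=1$, then
\[
\sum_{n=1}^N\E\bigl(\abs{dg_n}\,\abs{w_n-w_{n-1}}\bigr)\le\E\bigl(S_2g\cdot(\lambda w^*+\mu w)\bigr).
\]
\end{proposition}
\begin{proof}
Let $H_n:=(\lambda^2(w_n^*)^2+\mu^2w_n^2)^{1/2}$ and $\delta_n:=\abs{w_n-w_{n-1}}$.
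Writing $u=w_{n-1}$ and $v=w_{n-1}^*$, let
\[
\ell_n:=(\lambda^2v^2+\mu^2uw_n)/H_{n-1}.
\]
On $\{v=0\}$ we have $w_n=0$ almost surely, and there we put $\ell_n=0$.
Then $\E_{n-1}\ell_n=H_{n-1}$. By Lagrange's identity and $u\le v$, on $\{v>0\}$ we have
\[
H_n^2-\ell_n^2\ge\lambda^2v^2+\mu^2w_n^2-\ell_n^2=\frac{\lambda^2\mu^2v^2\delta_n^2}{\lambda^2v^2+\mu^2u^2}\ge\frac{\lambda^2\mu^2}{\lambda^2+\mu^2}\delta_n^2=\delta_n^2.
\]
Apply Lemma~\ref{lem:holder} with $p=2$ and $a_n=\abs{dg_n}$, and use $H_N\le\lambda w^*+\mu w_N$.
Since $S_2g$ is $\calF_N$-measurable, $w_N$ can be replaced by $w$.
\end{proof}

\section{Bellman function for the maximal function}\label{sec:max}
Assume \eqref{eq:two}. We prove the unweighted bound in a conditional form that allows for a drift.

\begin{proposition}\label{prop:max}
Let $g$ be an adapted integrable process, and let $f,\tilde f$ be adapted processes satisfying \eqref{eq:contract}. For $0\le i\le N$,
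\[
\E_i(f_N^*-f_{i-1}^*)\le c(p)\,\E_i\Bigl(\sum_{n=i}^N\norm{dg_n}^p\Bigr)^{1/p}+\E_i\sum_{n=i+1}^N\abs{\E_{n-1}dg_n}.
\]
\end{proposition}

Taking $i=0$ and a martingale $f=\tilde f=g$, we obtain the bound $K_p(X)\le c(p)C$ in Theorem~\ref{thm:K}.
In the case $C=T_p(X)$, we use the norms from Lemma~\ref{lem:renorm}.

For $s\ge0$ and $\abs{x}^p\le2s^p$, let
\[
V(x,s):=\bigl(2s^p-\abs{x}^p\bigr)^{1/p}.
\]
For Hilbert spaces and $p=2$, this function goes back to Os\k{e}kowski's proof of the sharp bound $\E\abs{f_N}\le2\E S_2f$, see \cite{Ose05,Ose12}.
Let $\theta$ attain the minimum in the definition of $c(p)$, and put $\gamma:=(2\theta^{-p}-1)^{-1/p'}$, so that $c(p)=\theta+2^{1/p}/\gamma$.
As a function of $R=\abs{x}$, the function $V$ is decreasing, and for $s>0$ its slope has absolute value
\begin{equation}\label{eq:slope}
\Bigl(\frac{R^p}{2s^p-R^p}\Bigr)^{1/p'}.
\end{equation}
This expression increases with $R$ and equals $\gamma$ at $R=\theta s$.

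\begin{proposition}\label{prop:convex}
Let $\abs{x}\le\theta s$. For every $d\in X$, the pair $(x+d,(s^p+\norm{d}^p)^{1/p})$ lies in the domain of $V$, and
\[
V\bigl(x+d,(s^p+\norm{d}^p)^{1/p}\bigr)\ge\ell_{x,s}(d):=\bigl(2(s^p-\abs{x}^p)+\abs{x-d}^p\bigr)^{1/p}.
\]
Moreover, $\ell_{x,s}(d)\ge V(x,s)-\gamma\abs{d}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:max} assuming Proposition~\ref{prop:convex}]
The idea is to keep an auxiliary process inside a growing ball by radial projection, and to bound the total amount that the projections remove.

Let $s_n:=(\sum_{k=i}^n\norm{dg_k}^p)^{1/p}$, $s_{i-1}:=0$, and $L_{i-1}:=f_{i-1}^*$.
Once $L_n$ has been defined, let $x_n$ be the nonnegative multiple of $\tilde f_n$ with $\abs{x_n}=(\abs{\tilde f_n}-L_n)_+$.
In particular, $x_{i-1}=0$. For $n\ge i$, define
\[
y_n:=x_{n-1}+dg_n,\qquad L_n:=L_{n-1}+(\abs{y_n}-\theta s_n)_+.
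\]
Since $\abs{\tilde f_{n-1}-x_{n-1}}\le L_{n-1}$, we have
\[
\abs{\tilde f_n}\le\abs{f_n}\le L_{n-1}+\abs{y_n}=L_n+\min(\abs{y_n},\theta s_n).
\]
Consequently,
\begin{equation}\label{eq:ball}
\abs{x_n}\le\min(\abs{y_n},\theta s_n),\qquad f_N^*\le L_N+\theta s_N.
\end{equation}
By Proposition~\ref{prop:convex}, $V(y_n,s_n)$ is defined. By \eqref{eq:slope} and \eqref{eq:ball},
\begin{equation}\label{eq:gain}
V(x_n,s_n)\ge V(y_n,s_n)+\gamma(L_n-L_{n-1}).
\end{equation}
The quantity $\ell_{x,s}(d)$ is the norm of an affine function of $d$ with values in $\R\oplus_pX$.
Hence Proposition~\ref{prop:convex} and Jensen's inequality give, for $n>i$,
\[
\E_{n-1}V(y_n,s_n)\ge\ell_{x_{n-1},s_{n-1}}(\E_{n-1}dg_n)\ge V(x_{n-1},s_{n-1})-\gamma\abs{\E_{n-1}dg_n}.
\]
For $n=i$, we only use $V(y_i,s_i)\ge0$. Summing \eqref{eq:gain} over $i\le n\le N$, we obtain
\[
\gamma\,\E_i(L_N-f_{i-1}^*)\le\E_iV(x_N,s_N)+\gamma\,\E_i\sum_{n=i+1}^N\abs{\E_{n-1}dg_n}.
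\]
The claim follows from $V(x_N,s_N)\le2^{1/p}s_N$ and \eqref{eq:ball}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
By \eqref{eq:two} and $\theta\le1$,
\[
2s^p+2\norm{d}^p-\abs{x+d}^p\ge2(s^p-\abs{x}^p)+\abs{x-d}^p\ge0.
\]
This proves the first two assertions.
For the last one, we may assume $s>0$. With $R=\abs{x}$, we have $\ell_{x,s}(d)\ge\rho(\abs{d})$, where
\[
\rho(t):=\bigl(2(s^p-R^p)+(R-t)_+^p\bigr)^{1/p}.
\]
The function $\rho$ is convex and $\rho(0)=V(x,s)$.
Moreover, $-\rho'(0)$ equals \eqref{eq:slope}, which is at most $\gamma$.
\end{proof}

\section{Reduction to the real line}\label{sec:line}
We now prove the bound $K_2(X)\le\kappa C$ in Theorem~\ref{thm:K}.
We turn $\abs{f}$ into a real martingale by attaching random signs, in the spirit of Gilat \cite{Gil}, and check that this does not increase the expected square function.
For a different dimension reduction in Hilbert spaces, see \cite{KS}.

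\begin{proposition}\label{prop:line}
Assume \eqref{eq:two} with $p=2$. Then every martingale satisfies
\[
\E f_N^*\le\kappa\,\E\Bigl(\sum_{n=0}^N\norm{df_n}^2\Bigr)^{1/2}.
\]
\end{proposition}
\begin{proof}
We may assume that $f$ is simple.
For each of its values $x$, choose $J_x\in X'$ with $\abs{J_x}\le1$ and $J_x(x)=\abs{x}$.
Let $b_n:=J_{f_{n-1}}(f_n)$. Then $\abs{b_n}\le\abs{f_n}$ and $\E_{n-1}b_n=\abs{f_{n-1}}$.

Enlarge the probability space by independent variables $\xi_1,\dots,\xi_N$ that are uniform on $[-1,1]$ and independent of $\calF_N$.
Let $\varepsilon_n=1$ if $\xi_n\le b_n/\abs{f_n}$, where $0/0:=0$, and $\varepsilon_n=-1$ otherwise. Then
\[
\E\bigl(\varepsilon_n\abs{f_n}\,\big|\,\calF_N,\xi_1,\dots,\xi_{n-1}\bigr)=b_n.
\]
Therefore $h_n:=\varepsilon_1\cdots\varepsilon_n\abs{f_n}$ is a real martingale with respect to the filtration $\calF_n\vee\sigma(\xi_1,\dots,\xi_n)$, and $h_N^*=f_N^*$.
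We have $\abs{h_0}\le\norm{f_0}$. For $n\ge1$, Lemma~\ref{lem:taylor} gives
\begin{align*}
\E(\abs{dh_n}^2|\calF_N)&=\abs{f_n}^2+\abs{f_{n-1}}^2-2\abs{f_{n-1}}b_n\\
&=\abs{f_n}^2-\abs{f_{n-1}}^2-2\abs{f_{n-1}}J_{f_{n-1}}(df_n)\le\norm{df_n}^2.
\end{align*}
By Jensen's inequality, $\E(S_2h|\calF_N)\le(\sum_n\norm{df_n}^2)^{1/2}$.
It remains to use $\E h_N^*\le\kappa\,\E S_2h$.
\end{proof}

\section{Weighted estimates}\label{sec:weights}
In this section, $X$ is any Banach space with $K=K_p(X)<\infty$.
The first weighted estimate follows from a summation by parts of the kind used for the Garsia--Neveu lemma, see \cite{Gar}.

\begin{proof}[Proof of \eqref{eq:transfer}]
Let $\Delta_i:=w_i^*-w_{i-1}^*\ge0$. Since $f_n^*-f_{n-1}^*$ is nonnegative and $\calF_n$-measurable,
\begin{equation}\label{eq:parts}
\begin{split}
\E(f_N^*w)&=\sum_{n=0}^N\E\bigl((f_n^*-f_{n-1}^*)w_n\bigr)\\
&\le\sum_{n=0}^N\E\bigl((f_n^*-f_{n-1}^*)w_n^*\bigr)=\sum_{i=0}^N\E\bigl(\Delta_i(f_N^*-f_{i-1}^*)\bigr).
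\end{split}
\end{equation}
We have $f_N^*-f_{i-1}^*\le\max_{i\le n\le N}\abs{f_n-f_{i-1}}$.
The process $(\Delta_i(f_n-f_{i-1}))_{n\ge i}$ is a martingale with initial value $\Delta_i\,df_i$.
By \eqref{eq:Davis}, the $i$-th summand is therefore at most $K\,\E(\Delta_iS_pf)$.
Finally, $\sum_i\Delta_i\le w^*$.
\end{proof}

For \eqref{eq:split}, we regard the weight as a change of measure, under which $f$ acquires a drift.
The next proposition shows that the drift enters with coefficient $1$, rather than with a multiple of $K$.

\begin{proposition}\label{prop:drift}
Every adapted integrable $X$-valued process $(f_n)_{n\le N}$ satisfies
\[
\E f_N^*\le K\,\E S_pf+\sum_{n=1}^N\E\abs{\E_{n-1}df_n}.
\]
\end{proposition}

\begin{proof}[Proof of \eqref{eq:split} assuming Proposition~\ref{prop:drift}]
Normalize $\E w=1$, and let $Q$ be the probability measure with density $w$.
Since $\E_{n-1}df_n=0$, we have, $Q$-almost surely,
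\[
\E^Q(df_n|\calF_{n-1})=\frac{\E_{n-1}(w_n\,df_n)}{w_{n-1}}=\frac{\E_{n-1}\bigl((w_n-w_{n-1})\,df_n\bigr)}{w_{n-1}}.
\]
Applying Proposition~\ref{prop:drift} under $Q$, we obtain
\begin{equation}\label{eq:master}
\E(f_N^*w)\le K\,\E(S_pf\cdot w)+\sum_{n=1}^N\E\bigl(\abs{df_n}\,\abs{w_n-w_{n-1}}\bigr).
\end{equation}
We conclude by Proposition~\ref{prop:cov} and $S_2f\le S_pf$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
We use the abstract Bellman function of \eqref{eq:Davis}, following Burkholder's method \cite{Ose12}. For $x\in X$ and $m,t\ge0$, let
\[
U(x,m,t):=\sup_h\E\Bigl(m\vee\max_{n\ge0}\abs{x+h_n}-K\bigl(t+(S_ph)^p\bigr)^{1/p}\Bigr),
\]
where $h$ runs over simple martingales with $h_0=0$.
The choice $h=0$ and \eqref{eq:Davis} give
\begin{equation}\label{eq:size}
m\vee\abs{x}-Kt^{1/p}\le U(x,m,t)\le m\vee\abs{x},\qquad U(x,0,\abs{x}^p)\le0.
\end{equation}
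It is immediate from the definition that $U(x,m,t)=U(x,m\vee\abs{x},t)$ and
\begin{equation}\label{eq:lip}
\abs{U(x,m,t)-U(\tilde x,m,\tilde t)}\le\abs{x-\tilde x}+K\abs{t^{1/p}-\tilde t^{1/p}}.
\end{equation}
We claim that every finitely valued random vector $d$ satisfies
\begin{equation}\label{eq:step}
\E U(x+d,m,t+\abs{d}^p)\le U(x,m,t)+\abs{\E d}.
\end{equation}
If $\E d=0$, this follows by taking $dh_1=d$ and continuing with an almost optimal martingale for each value of $d$.

In general, let $e=\E d$. By \eqref{eq:lip}, we may assume $t>0$.
For small $\eta>0$, consider a random vector that is distributed as $d$ with probability $\eta$ and equals $-\eta e/(1-\eta)$ otherwise.
It has mean zero, so the previous case and \eqref{eq:lip} give
\[
\eta\,\E U(x+d,m,t+\abs{d}^p)+(1-\eta)U(x,m,t)-\eta\abs{e}-O(\eta^p)\le U(x,m,t).
\]
Divide by $\eta$ and let $\eta\to0$. Since $p>1$, this proves \eqref{eq:step}.

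By approximation, we may assume that $f$ is simple. Let $t_n:=\sum_{k\le n}\abs{df_k}^p$.
Applying \eqref{eq:step} on the atoms of $\calF_{n-1}$, we get
\[
\E U(f_n,f_n^*,t_n)\le\E U(f_{n-1},f_{n-1}^*,t_{n-1})+\E\abs{\E_{n-1}df_n}.
\]
Summing over $1\le n\le N$ and using \eqref{eq:size} at both ends finishes the proof.
\end{proof}

For the processes in Section~\ref{sec:nonmart}, we estimate the summands in \eqref{eq:parts} by Proposition~\ref{prop:max}.
We also use that proposition, with $i=0$ and under $Q$, in place of Proposition~\ref{prop:drift}.
This gives \eqref{eq:transfer}, \eqref{eq:master}, and \eqref{eq:split} with $K=c(p)\Csm$ and with $g$ on the right-hand sides.

\section{Optimality}\label{sec:opt}
It suffices to give real-valued examples.
For $b,\delta>0$, let $h^{b,\delta}$ be the martingale that starts at $0$ and, at each step, moves up by $\delta$ with probability $b/(b+\delta)$, or else jumps down by $b$ and stops.
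The number of upward steps has mean $b/\delta$.
Hence $\E\max_nh_n^{b,\delta}=b$, and the expected $\ell^p$ norm of the upward steps is at most $(b\delta^{p-1})^{1/p}$, which tends to $0$ with $\delta$.

Fix $\eta\in(0,1)$, let $\delta=\eta/M$ with $M\in\N$ large, and let $f$ be the martingale $-h^{1,\delta}$ stopped at time $M$.
With probability $(1+\delta)^{-M}$, there is no jump, and $f_M=-\eta$. Otherwise, $f_M\in[1-\eta,1]$.

\subsection*{The constant in \eqref{eq:nonmax}}
As $M\to\infty$,
\[
\liminf\E\abs{f_M}\ge\eta e^{-\eta}+(1-e^{-\eta})(1-\eta),\qquad\E S_pf\to1-e^{-\eta}.
\]
The ratio of these bounds tends to $2$ as $\eta\to0$.
Since $\R$ is $(p,1)$-smooth, the number $2$ is optimal already for $w=1$.

\subsection*{The lower bound in Theorem~\ref{thm:K}}
On the event that a jump has occurred, continue $f$ after time $M$ by adding an independent copy of $h^{b,\delta}$.
The resulting martingale $F$ satisfies, as $M\to\infty$,
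\begin{align*}
\liminf\E F^*&\ge\eta e^{-\eta}+(1-e^{-\eta})(1-\eta+b),\\
\E S_pF&\to(1-e^{-\eta})(1+b^p)^{1/p}.
\end{align*}
Letting $\eta\to0$, we get $K_p(\R)\ge(2+b)/(1+b^p)^{1/p}$.
The supremum over $b>0$ is $(1+2^{p'})^{1/p'}$.

\subsection*{The coefficient of $w^*$ in \eqref{eq:split}}
Let $w=(1+\delta)^M$ if $f$ has no jump, and $w=0$ otherwise.
Then $\E(f^*w)=\eta$ and $\E(S_pf\cdot w)=(M\delta^p)^{1/p}\to0$.
A jump occurs at step $n\le M$ with probability $\delta(1+\delta)^{-n}$, and in that case $w^*=(1+\delta)^{n-1}$.
Hence
\[
\E(S_2f\cdot w^*)\le\eta\bigl(1+\sqrt{M}\delta\bigr)+\sqrt{M}\delta\to\eta.
\]
So $\lambda\ge1$ is necessary.
This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:weights}, and~\ref{thm:K}.

\appendix
\section{Extrapolation}\label{sec:extra}
\begin{proof}[Proof of Corollary~\ref{cor:Lr}]
As in \cite{ZK}, we combine \eqref{eq:transfer} with the inequalities of H\"older and Doob:
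\[
\E(f^*w)\le K\norm{S_pf}_{L^p}\norm{w^*}_{L^{p'}}\le pK\norm{S_pf}_{L^p}\norm{w}_{L^{p'}}.
\]
By duality, $T_p(X)\le pK$.

Now let $r\ge2$, and let $w$ be a bounded weight.
Burkholder's inequality \cite[Theorem 3.3]{Bur} states that
\[
\Bigl\lVert\Bigl(\sum_{n=1}^N\abs{w_n-w_{n-1}}^2\Bigr)^{1/2}\Bigr\rVert_{L^{r'}}\le(r-1)\norm{w}_{L^{r'}}.
\]
Inserting this in \eqref{eq:master}, after the Cauchy--Schwarz and H\"older inequalities, we obtain
\[
\E(f_N^*w)\le\bigl(K\norm{S_pf}_{L^r}+(r-1)\norm{S_2f}_{L^r}\bigr)\norm{w}_{L^{r'}}.
\]
Taking the supremum over $w$ with $\norm{w}_{L^{r'}}\le1$ and letting $N\to\infty$ gives \eqref{eq:Lr}.
The same argument applies to the processes in Section~\ref{sec:nonmart}.
\end{proof}

\end{document}
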